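# Degree bounds for relations and direct sums of quiver invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the ring of invariants of any number of $n\times n$ matrices under simultaneous conjugation, in characteristic zero. We prove that for $n\ge 2$ its defining relations have degree at most $(n+1)(n^2-1)$, and we give an explicit presentation in these degrees. The theorem holds, with a suitable bound, for every quiver and dimension vector. We also determine the optimal bound on the degrees of module generators for the direct sum morphism between affine moduli spaces of quiver representations. As an application, we obtain a finite criterion for a function on words to be a character.

**Contents.** 1. Introduction. 2. Background. 3. Direct sums. 4. The relations. 5. Example applications.

## 1. Introduction

### 1.1. Context and motivation

All algebras are defined over a field $K$ of characteristic zero, and all quivers are finite. Oriented cycles are allowed.

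For a quiver $Q$ and a dimension vector $\mathbf d$, let $R(Q,\mathbf d)$ be the ring of polynomial invariants of $\mathbf d$-dimensional representations. Its spectrum $\mathcal M(Q,\mathbf d)$ is the moduli space of semisimple representations. When $Q$ has one vertex and $m$ loops, we obtain the ring $R_{n,m}$ of invariants of $m$ matrices of size $n$.

The two fundamental theorems of Procesi and Razmyslov present $R_{n,m}$ by infinitely many generators and relations. The generators are the traces of words. The relations come from substituting arbitrary words into one identity of degree $n+1$.

The first theorem has a well-known effective form. Let $N(n)$ be the least integer $N$ such that the identity $x^n=0$ implies $x_1\cdots x_N=0$ in associative $K$-algebras without unit. Then traces of words of length at most $N(n)$ generate $R_{n,m}$ for all $m$, and no smaller bound does so [Pr, Fo]. By theorems of Kuzmin and Razmyslov [Ku, Ra],
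$$
\frac{n(n+1)}2\le N(n)\le n^2 .
$$

We study the corresponding problem for the second theorem: in which degrees are the relations generated? Discarding the long traces does not answer this question. Each long trace can be eliminated in many ways, and comparing two eliminations gives a relation among the short traces, of arbitrarily large degree.

We also study a relative form of the first theorem. Taking direct sums of representations gives a finite morphism from a product of moduli spaces to a moduli space. We ask in which degrees the coordinate ring of the source is generated as a module over that of the target.

### 1.2. Statement of main result

Write $|w|$ for the length of a path $w$. For each closed path $w$ of positive length, taken up to rotation, let $t_w$ be a variable of degree $|w|$. Given such paths $w_0,\dots,w_d$ based at the same vertex, set
$$
\Phi(w_0,\dots,w_d)=\sum_{\sigma\in S_{d+1}}\operatorname{sgn}(\sigma)\prod_{(j_1\,\cdots\,j_l)}t_{w_{j_1}\cdots w_{j_l}},
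$$
where the product runs over all cycles of $\sigma$, including its fixed points.

**Theorem 1.** *Let $Q$ be a quiver and $\mathbf d$ a dimension vector with positive entries.*

*(a) Put*
$$
B=\sum_{i\in Q_0}N(\mathbf d(i)),\qquad \delta=\max_{i\in Q_0}\mathbf d(i),\qquad D=\max\{2B,\ (\delta+1)(B-1)\}.
$$
*For every minimal homogeneous generating set of $R(Q,\mathbf d)$, the ideal of relations is generated in degrees at most $D$. Moreover, $R(Q,\mathbf d)$ is the quotient of $K[t_w:|w|\le D]$ by the ideal generated by all $\Phi(w_0,\dots,w_{\mathbf d(i)})$, where $i\in Q_0$, the $w_j$ are based at $i$, and $\sum_j|w_j|\le D$.*

*In particular, for $n\ge2$ and every $m$, the relations of $R_{n,m}$ are generated in degrees at most*
$$
(n+1)(N(n)-1)\le (n+1)(n^2-1).
$$

*(b) Let $\mathbf d=\mathbf d_1+\dots+\mathbf d_r$, and let*
$$
\Psi\colon \mathcal M(Q,\mathbf d_1)\times\dots\times\mathcal M(Q,\mathbf d_r)\longrightarrow\mathcal M(Q,\mathbf d)
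$$
*be the direct sum morphism. Then $\bigotimes_sR(Q,\mathbf d_s)$ is generated as an $R(Q,\mathbf d)$-module in degrees at most*
$$
\sum_{i\in Q_0}\ \sum_{s<t}\mathbf d_s(i)\,\mathbf d_t(i).
$$
*If every vertex carries a loop, a generator of exactly this degree is needed.*

Neither bound depends on the arrows of $Q$. The bound in (a) is attained for $2\times2$ matrices and for suitable quivers with $\delta=1$.

We do not determine the exact order of growth of the degrees of relations for large $n$. Example 7 gives a quadratic lower bound, so a factor of order $n$ remains between the two estimates.

### 1.3. Relation to existing literature

Minimal presentations of $R_{n,m}$ are known only in a few cases. These include any number of $2\times2$ matrices [Dr], two or three $3\times3$ matrices [Na, Ho], and two $4\times4$ matrices [EGT].

The general bound closest to Theorem 1(a) that we know of is due to Derksen [De]. For $m\ge2$, the ring $R_{n,m}$ has dimension $(m-1)n^2+1$, and his theorem gives relations of degree $O(mn^4)$. One can remove the dependence on $m$ by bounding the number of rows in the Schur functors involved, as Snowden does for finite groups [Sn]. This gives $O(n^6)$. Our bound is $O(n^3)$ for all $m$, and it improves with any improvement of Razmyslov's estimate, such as the one in [Go].

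To prove (a), we extend a truncated trace by passing to the quotient by the radical of its bilinear form. This device is familiar from flat extension theorems for moment problems over the real or complex numbers; see Curto–Fialkow [CF] and, for traces, Burgdorf–Klep [BK]. We apply it over a possibly nonreduced graded ring, with the Nagata–Higman theorem replacing the rank hypothesis.

Chindris and Kinser [CK] prove finiteness of direct sum morphisms between projective moduli spaces by examining the fiber over the vertex of the affine cone. In (b) we also reduce to the fiber over the origin, and we compute its coordinate ring. The computation rests on the symmetry between rows and columns of Young diagrams that Razmyslov used to prove $N(n)\le n^2$. For one vertex and summands of dimension one, (b) specializes to the known bound $\binom n2$ for vector coinvariants of the symmetric group [Be, RS].

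## 2. Background

### 2.1. Invariants and paths

Let $Q_0$ and $Q_1$ be the sets of vertices and arrows of $Q$, and write $ta$ and $ha$ for the tail and head of an arrow $a$. The group $\operatorname{GL}(\mathbf d)=\prod_i\operatorname{GL}_{\mathbf d(i)}$ acts on
$$
\operatorname{rep}(Q,\mathbf d)=\bigoplus_{a\in Q_1}\operatorname{Hom}\big(K^{\mathbf d(ta)},K^{\mathbf d(ha)}\big),
$$
and $R(Q,\mathbf d)=K[\operatorname{rep}(Q,\mathbf d)]^{\operatorname{GL}(\mathbf d)}$ carries the usual grading.

For a path $w$, let $X(w)$ be the corresponding product of generic matrices. We regard it as an endomorphism of $\bigoplus_iK^{\mathbf d(i)}$ with polynomial entries. For the trivial path $e_i$, it is the projection onto the $i$th summand. Paths are multiplied so that $X(vw)=X(v)X(w)$.

We use the following form of the Nagata–Higman theorem [Pr, Fo]. A product of $N(n)$ generic $n\times n$ matrices is a linear combination of shorter products, including the empty one, whose coefficients are polynomials in traces. The identity can be taken to be multilinear.

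**Lemma 2.** *Let $B$ be as in Theorem 1. For every path $w$, there is an identity*
$$
X(w)=\sum_u c_uX(u),
$$
*where $u$ runs over paths of length at most $B-1$ with the same endpoints as $w$, and $c_u\in R(Q,\mathbf d)$ is homogeneous of degree $|w|-|u|$. Furthermore, $R(Q,\mathbf d)$ is generated in degrees at most $B$.*

*Proof.* A path of length at least $B$ has at least $B+1$ occurrences of vertices. Some vertex $i$ therefore occurs at least $N(\mathbf d(i))+1$ times, so the path contains a product of $N(\mathbf d(i))$ nontrivial closed paths at $i$. Apply the Nagata–Higman identity to this product. It expresses $X(w)$ through strictly shorter paths with the same endpoints, and the first assertion follows by induction.

The ring is generated by traces of closed paths [LP]. A closed path of length greater than $B$ has the form $wa$ with $a\in Q_1$ and $|w|\ge B$. Its trace is $\sum_uc_u\operatorname{tr}X(ua)$, where both factors of each term have positive degree. This trace is therefore not needed as a generator. ∎

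### 2.2. Formal traces

Let $H$ be the polynomial ring in all the variables $t_w$. Let $I_{\mathbf d}$ be the kernel of the surjection
$$
H\longrightarrow R(Q,\mathbf d),\qquad t_w\longmapsto\operatorname{tr}X(w).
$$
Here $\mathbf d$ may have zero entries. Both rings are multigraded by the number of occurrences of each arrow. We recall the standard description of $I_{\mathbf d}$.

Fix a multidegree $(k_a)_{a\in Q_1}$, and replace each arrow $a$ by $k_a$ parallel copies. Denote the resulting set of arrows by $E$. Let $H_E$ be the space of formal trace polynomials that are multilinear in $E$.

Identifying the copies realizes the component of $H$ of multidegree $(k_a)$ as the space of coinvariants of $H_E$ under $\prod_aS_{k_a}$. The same holds for $R(Q,\mathbf d)$ by polarization. Since taking coinvariants is exact, it also holds for $I_{\mathbf d}$.

Let $E_i$ be the set of arrows in $E$ with head $i$, and put $k_i=|E_i|$. A monomial of $H_E$ amounts to a choice, for every $i$, of a bijection from $E_i$ to the set of arrows with tail $i$. Together these bijections form a permutation $\beta$ of $E$, whose cycles are the factors of the monomial.

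If $H_E\ne0$, choose one such permutation $\beta_0$. All others are uniquely of the form $\beta_0\rho$ with $\rho\in\prod_iS(E_i)$. This gives an identification
$$
H_E\cong\bigotimes_{i\in Q_0}K[S_{k_i}].\tag{1}
$$

Write $K[S_k]=\bigoplus_{\lambda\vdash k}\operatorname{End}(S^\lambda)$, and let $J_d\subseteq K[S_k]$ be the sum of the blocks for which $\lambda$ has more than $d$ rows.

**Proposition 3** (see [Pr, Ra, LP]).

*(a) Under (1), the kernel of evaluation in dimension $\mathbf d$ is the sum, over $i\in Q_0$, of the subspaces obtained by replacing the $i$th tensor factor with $J_{\mathbf d(i)}$.*

*(b) The ideal $I_{\mathbf d}$ is generated by the elements $\Phi(w_0,\dots,w_{\mathbf d(i)})$, where $i\in Q_0$ and the $w_j$ are nontrivial closed paths at $i$.*

*Proof.* Evaluation is the tensor product of the maps
$$
K[S_{k_i}]\longrightarrow\operatorname{End}\big((K^{\mathbf d(i)})^{\otimes k_i}\big).
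$$
By Schur–Weyl duality their kernels are the ideals $J_{\mathbf d(i)}$, which proves (a).

The ideal $J_d$ is spanned by products of a permutation and an antisymmetrizer on $d+1$ letters. Take a monomial of $H_E$ and antisymmetrize over $\mathbf d(i)+1$ arrows of $E_i$. Cutting the cycles of the monomial at the heads of these arrows produces closed paths $w_0,\dots,w_{\mathbf d(i)}$ at $i$, together with some uncut cycles. The antisymmetrized monomial is, up to sign, $\Phi(w_0,\dots,w_{\mathbf d(i)})$ times the variables of the uncut cycles. This proves (b). ∎

## 3. Direct sums

We first compute the fiber of $\Psi$ over the origin for two summands. The general case follows by adding one summand at a time.

For dimension vectors $\mathbf e$ and $\mathbf f$, let $F(\mathbf e,\mathbf f)$ be the quotient of $R(Q,\mathbf e)\otimes R(Q,\mathbf f)$ by the ideal generated by $\Psi^*\big(R(Q,\mathbf e+\mathbf f)_+\big)$.

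**Proposition 4.** *Fix a multidegree with $H_E\neq0$. The corresponding component of $F(\mathbf e,\mathbf f)$ is the space of coinvariants, under $\prod_aS_{k_a}$, of the quotient*
$$
\bigotimes_{i\in Q_0}\ \bigoplus_{\lambda}\operatorname{End}(S^\lambda)\tag{2}
$$
*of $H_E$. In the $i$th factor, $\lambda$ runs over the partitions of $k_i$ with at most $\mathbf e(i)$ rows and at most $\mathbf f(i)$ columns.*

*In particular, $F(\mathbf e,\mathbf f)$ vanishes in degrees greater than $\sum_i\mathbf e(i)\mathbf f(i)$.*

*Proof.* Traces are additive on direct sums. Thus the ideal defining $F(\mathbf e,\mathbf f)$ is generated by the images of the elements $t_w\otimes1+1\otimes t_w$.

Let $\iota$ be the automorphism of $H$ sending every $t_w$ to $-t_w$. Eliminating the variables of the second tensor factor gives
$$
F(\mathbf e,\mathbf f)\cong H/(I_{\mathbf e}+\iota I_{\mathbf f}).
$$

Consider the monomial of $H_E$ corresponding to $\beta=\beta_0\rho$, and suppose that $\beta$ has $c$ cycles. Then $\iota$ multiplies this monomial by
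$$
(-1)^c=(-1)^{|E|}\operatorname{sgn}(\beta)=(-1)^{|E|}\operatorname{sgn}(\beta_0)\prod_i\operatorname{sgn}(\rho_i).
$$
Up to an overall sign, $\iota$ therefore acts on each factor of (1) by $\rho_i\mapsto\operatorname{sgn}(\rho_i)\rho_i$. This automorphism sends the block of a partition to the block of its transpose.

By Proposition 3(a), dividing by $I_{\mathbf e}$ removes from the $i$th factor the blocks with more than $\mathbf e(i)$ rows. Dividing by $\iota I_{\mathbf f}$ then removes those with more than $\mathbf f(i)$ columns. What remains is (2). Since $\iota$ commutes with identifying copies of arrows, taking coinvariants proves the first assertion.

The space (2) is zero as soon as $k_i>\mathbf e(i)\mathbf f(i)$ for some $i$. The total degree is $\sum_ik_i$, so the second assertion follows. ∎

*Proof of Theorem 1(b).* For $r=2$, the upper bound follows from Proposition 4 and the graded Nakayama lemma.

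For $r>2$, put $\mathbf d'=\mathbf d_1+\dots+\mathbf d_{r-1}$, and factor $\Psi^*$ as
$$
R(Q,\mathbf d)\longrightarrow R(Q,\mathbf d')\otimes R(Q,\mathbf d_r)\longrightarrow\bigotimes_{s=1}^rR(Q,\mathbf d_s).
$$
The first map has module generators of degree at most $\sum_i\mathbf d'(i)\mathbf d_r(i)$. By induction, the second has module generators of degree at most $\sum_i\sum_{s<t<r}\mathbf d_s(i)\mathbf d_t(i)$. Products of these generators give generators for the composite, with the required degree bound.

Now suppose that every vertex carries a loop. Keep one loop at each vertex and set all other arrows to zero. This gives a graded surjection from the coordinate ring of the fiber of $\Psi$ over the origin onto the corresponding ring for the smaller quiver.

The latter ring is a tensor product over the vertices. Its $i$th factor is the ring of $\prod_sS_{\mathbf d_s(i)}$-invariant polynomials in $\mathbf d(i)$ variables, modulo the symmetric polynomials of positive degree. The Hilbert series of this factor is the $q$-multinomial coefficient
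$$
\frac{[\mathbf d(i)]_q!}{[\mathbf d_1(i)]_q!\cdots[\mathbf d_r(i)]_q!},
$$
whose degree is $\sum_{s<t}\mathbf d_s(i)\mathbf d_t(i)$. Hence the coordinate ring of the original fiber is nonzero in the asserted degree. ∎

## 4. The relations

### 4.1. Outline of proof completion

Write $R=R(Q,\mathbf d)$, and let $B$, $\delta$ and $D$ be as in Theorem 1. The following proposition is proved in the next subsection.

**Proposition 5.** *Let $R'$ be a nonnegatively graded commutative $K$-algebra generated in degrees at most $D$. Let $p\colon R'\to R$ be a graded homomorphism that is bijective in degrees at most $D$. Then $p$ is an isomorphism.*

*Proof of Theorem 1(a).* Let $S\to R$ be the surjection from the polynomial ring on a minimal homogeneous generating set. By Lemma 2, the variables of $S$ have degree at most $B\le D$. Let $R'$ be the quotient of $S$ by the ideal generated by the relations of degree at most $D$. Proposition 5 applies to $R'\to R$ and proves the first assertion.

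Next let $R'$ be the ring with the explicit presentation in the theorem. By Proposition 3(b), it agrees with $H/I_{\mathbf d}=R$ in degrees at most $D$. Proposition 5 applies again.

Finally, take one vertex of dimension $n\ge2$. Then $B=N(n)\ge3$, so
$$
(n+1)(B-1)\ge3B-3\ge2B.
$$
Thus $D=(n+1)(N(n)-1)$. ∎

### 4.2. Proof of technical ingredients

Fix $p\colon R'\to R$ as in Proposition 5. We will construct an inverse to $p$ by defining a trace with values in $R'$ on all paths.

Let $\mathcal P$ be the set of paths of length at most $B-1$, including the trivial paths. Let $M$ be the free graded $R'$-module with a basis element $[u]$ of degree $|u|$ for each $u\in\mathcal P$. Put
$$
\mathbf 1=\sum_{i\in Q_0}[e_i],\qquad q\Big(\sum_uc_u[u]\Big)=\sum_up(c_u)X(u).
$$

For $u,v\in\mathcal P$, the invariant $\operatorname{tr}(X(u)X(v))$ is homogeneous of degree $|u|+|v|\le D$. Let $\langle[u],[v]\rangle$ be its unique preimage of that degree in $R'$. This defines a symmetric $R'$-bilinear form on $M$, and
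$$
p\langle y,z\rangle=\operatorname{tr}\big(q(y)q(z)\big)\qquad\text{for all }y,z\in M.\tag{3}
$$

By a *letter* we mean an arrow or a trivial path. For each letter $g$, define a homogeneous $R'$-linear operator $L_g$ on $M$ as follows.

- If $g$ and $u$ are not composable, set $L_g[u]=0$.
- If $gu\in\mathcal P$, set $L_g[u]=[gu]$.
- Otherwise $gu$ has length $B$. Choose an expression $X(gu)=\sum_vc_vX(v)$ as in Lemma 2, and set $L_g[u]=\sum_v\tilde c_v[v]$, where $\tilde c_v$ is the homogeneous preimage of $c_v$ in $R'$.

Define $L'_g$ in the same way, with $ug$ in place of $gu$. Then
$$
q(L_gy)=X(g)q(y),\qquad q(L'_gy)=q(y)X(g).\tag{4}
$$

Let $\mathcal F$ be the free unital associative $R'$-algebra on the letters. A path of positive length is viewed as a word in its arrows, and a trivial path as a single letter. For $f\in\mathcal F$, let $f(L)$ be the operator obtained by substituting $L_g$ for each letter $g$. Define the $R'$-linear map
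$$
\tau\colon\mathcal F\to R',\qquad\tau(f)=\langle f(L)\mathbf 1,\mathbf 1\rangle.
$$
For any path $w$, the element $\tau(w)$ is homogeneous of degree $|w|$. By (3) and (4),
$$
p(\tau(g_1\cdots g_l))=\operatorname{tr}\big(X(g_1)\cdots X(g_l)\big)\tag{5}
$$
for all letters $g_1,\dots,g_l$.

**Lemma 6.**

*(a) We have $\tau(ff')=\tau(f'f)$ for all $f,f'\in\mathcal F$.*

*(b) There is a two-sided ideal $\mathfrak a\subseteq\mathcal F$ with $\tau(\mathfrak a)=0$ and the following property. Every path is congruent modulo $\mathfrak a$ to an $R'$-linear combination of paths in $\mathcal P$ with the same endpoints.*

*Proof.* We claim that, for all letters $g,h$ and all $y,z\in M$,
$$
\langle L_gy,z\rangle=\langle y,L'_gz\rangle,\tag{6}
$$
$$
\langle(L_gL'_h-L'_hL_g)y,z\rangle=0,\tag{7}
$$
$$
\langle L_g\mathbf 1-L'_g\mathbf 1,z\rangle=0.\tag{8}
$$
By bilinearity, we may take $y$ and $z$ to be basis elements. Each equation is then homogeneous of degree at most $2(B-1)+2\le D$. By (3) and (4), each holds after applying $p$. Since $p$ is injective in these degrees, the claim follows.

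Let $M^\perp$ be the radical of the form, and set $\overline M=M/M^\perp$. Equation (6) and the symmetry of the form show that all $L_g$ and $L'_g$ preserve $M^\perp$. By (7) and (8), the induced operators on $\overline M$ satisfy
$$
L_gL'_h=L'_hL_g,\qquad L_g\mathbf 1=L'_g\mathbf 1.
$$

Define $\pi\colon\mathcal F\to\overline M$ by $\pi(f)=f(L)\mathbf 1$. Then $\pi(gf)=L_g\pi(f)$, and
$$
\pi(fg)=f(L)L_g\mathbf 1=f(L)L'_g\mathbf 1=L'_g\pi(f).
$$
Hence $\mathfrak a=\ker\pi$ is a two-sided ideal. We have $\tau(\mathfrak a)=0$ because $\tau(f)=\langle\pi(f),\pi(1)\rangle$.

Equation (6) now reads $\langle\pi(gf),\pi(f')\rangle=\langle\pi(f),\pi(f'g)\rangle$. Moving letters from the first argument to the second one at a time, we obtain
$$
\tau(ff')=\langle\pi(ff'),\pi(1)\rangle=\langle\pi(f'),\pi(f)\rangle.
$$
The last expression is symmetric in $f$ and $f'$, which proves (a).

By the definition of the operators, $\pi(u)$ is the class of $[u]$ for every $u\in\mathcal P$. For any path $w$, the vector $w(L)\mathbf 1$ involves only basis elements with the same endpoints as $w$. These two facts complete the proof of (b). ∎

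*Proof of Proposition 5.* By Lemma 6(a), the assignment $t_w\mapsto\tau(w)$ defines a graded homomorphism $H\to R'$. We show that it annihilates $I_{\mathbf d}$.

Fix a vertex $i$ and write $d=\mathbf d(i)$. For $f_0,\dots,f_d\in\mathcal F$, set
$$
\Phi_\tau(f_0,\dots,f_d)=\sum_{\sigma\in S_{d+1}}\operatorname{sgn}(\sigma)\prod_{(j_1\,\cdots\,j_l)}\tau(f_{j_1}\cdots f_{j_l}).
$$
This expression is $R'$-multilinear. It vanishes whenever one argument lies in $\mathfrak a$, because $\mathfrak a$ is a two-sided ideal annihilated by $\tau$.

Let $w_0,\dots,w_d$ be nontrivial closed paths at $i$. By Lemma 6(b), the element $\Phi_\tau(w_0,\dots,w_d)$ is an $R'$-linear combination of elements $\Phi_\tau(u_0,\dots,u_d)$, where each $u_j\in\mathcal P$ is a closed path at $i$, possibly trivial. Each of the latter elements is homogeneous of degree
$$
\sum_j|u_j|\le(\delta+1)(B-1)\le D.
$$
By (5), its image under $p$ is the fundamental trace identity evaluated on $d+1$ matrices of size $d$, and so it is zero. Since $p$ is injective in this degree, $\Phi_\tau(u_0,\dots,u_d)=0$. Therefore $\Phi_\tau(w_0,\dots,w_d)=0$.

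By Proposition 3(b), the map $H\to R'$ descends to a graded homomorphism $s\colon R\to R'$. Equation (5) gives $ps=\operatorname{id}_R$.

Now let $c\in R'$ be homogeneous of degree at most $D$. Then $sp(c)$ and $c$ have the same degree and the same image under $p$, so they are equal. Such elements generate $R'$, and hence $sp=\operatorname{id}_{R'}$. ∎

## 5. Example applications

We begin by comparing Theorem 1(a) with lower bounds.

**Example 7.** It is known that $N(2)=3$, $N(3)=6$ and $N(4)=10$; see [VL]. For any number of matrices of size $2$, $3$ or $4$, the relations are therefore generated in degrees at most $6$, $20$ or $45$, respectively. The first bound is attained, since $R_{2,3}$ is a hypersurface ring whose relation has degree $6$ [Dr].

For every $n\ge2$ and all sufficiently large $m$, some minimal relation of $R_{n,m}$ has degree greater than $N=N(n)$. Indeed, every choice of $N$ distinct matrices supports an indecomposable multilinear invariant. Thus there are at least $\binom mN$ minimal generators of degree $N$.

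A relation among minimal generators has no linear term. If the relations were generated in degrees at most $N$, those generating relations would not involve the generators of degree $N$. These generators would then be algebraically independent, forcing $\binom mN\le mn^2$. Since $N\ge3$, this fails for large $m$.

Consequently, the largest degree of a minimal relation of $R_{n,m}$, as $m$ varies, lies between
$$
\frac{n(n+1)}2+1\qquad\text{and}\qquad(n+1)(n^2-1).
$$

**Example 8.** If $\mathbf d=(1,\dots,1)$, then $B=|Q_0|$ and $D=2|Q_0|$. Take $Q$ to be an oriented cycle on $l\ge2$ vertices with every arrow doubled. Then $R(Q,\mathbf d)$ is the Segre coordinate ring of $(\mathbb P^1)^l$, with its generators placed in degree $l$. Its minimal relations are quadrics in these generators, so they have degree $2l=D$.

The next example transfers Theorem 1(b) to arbitrary finitely generated algebras.

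**Example 9.** Let $A$ be an algebra generated by $m$ elements, such as the group algebra of a finitely generated group. Let $R_n(A)$ be the ring of invariants of its scheme of $n$-dimensional representations.

By linear reductivity, $R_n(A)$ is a quotient of $R_{n,m}$, and these quotient maps commute with direct sums. It follows that $R_e(A)\otimes R_f(A)$ is generated as an $R_{e+f}(A)$-module by products of traces of words, taken on either summand, whose total length is at most $ef$. This bound is independent of $A$ and $m$, and it is attained for free algebras.

We finish with a finite form of the description of characters by trace identities [Pr, Ta].

**Corollary 10.** *Suppose that $K$ is algebraically closed, let $n\ge2$, and put $D=(n+1)(N(n)-1)$. Let $T$ be a $K$-valued function on the nonempty words of length at most $D$ in $m$ letters. The following are equivalent.*

*(i) There are $n\times n$ matrices $A_1,\dots,A_m$ such that $T(w)=\operatorname{tr}w(A_1,\dots,A_m)$ for all these words.*

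*(ii) The function $T$ is invariant under rotation of words, and the substitution $t_w\mapsto T(w)$ annihilates every $\Phi(w_0,\dots,w_n)$ with $\sum_j|w_j|\le D$.*

*Proof.* Condition (i) implies (ii) by the fundamental trace identity. Conversely, suppose that (ii) holds. By Theorem 1(a), the function $T$ defines a homomorphism $R_{n,m}\to K$. The quotient morphism from the space of $m$-tuples of matrices to $\operatorname{Spec}R_{n,m}$ is surjective, so this homomorphism is evaluation at some tuple. ∎
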